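\documentclass[reqno, 11pt]{amsart}

\usepackage{geometry}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prob}{Problem}

\renewcommand{\leq}{\leqslant}
\renewcommand{\subset}{\subseteq}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GT}{{\dot{G}}}
\newcommand{\dotless}{\mathrel{\dot{<}}}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title{A short proof of Halin's normal spanning tree conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pitz proved Halin's conjecture that the connected graphs with a normal spanning tree are exactly those whose minors all have countable colouring number. We give a short, self-contained proof that uses neither order trees nor induction on the size of the graph. The argument also yields the local version of the theorem due to Lorenz and Pitz.
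\end{abstract}

\maketitle

\section{Introduction}

\subsection{Halin's conjecture}

Let $T$ be a rooted spanning tree of a graph $G$. If every edge of $G$ joins two vertices that are comparable in the tree order of $T$, then $T$ is \emph{normal}. A graph has \emph{countable colouring number} if its vertices can be well-ordered so that each of them comes after only finitely many of its neighbours. A \emph{minor} of $G$ is a graph $H$ whose vertices $x$ can be represented by disjoint connected \emph{branch sets} $B_x \subset V(G)$, finite or infinite, with an edge of $G$ between $B_x$ and $B_y$ for every edge $xy$ of $H$.

Halin \cite[Conjecture~7.6]{halin} conjectured that these notions are related as follows, and Pitz \cite{pitzproof} proved him right.

\begin{theorem}[Pitz]
\label{thm_main}
Let $G$ be a connected graph. Then $G$ has a normal spanning tree precisely when all minors of $G$ have countable colouring number.
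\end{theorem}

In this note we prove Theorem~\ref{thm_main} from the definitions, in three steps. First, we partition $G$ greedily into countable connected parts. Next, we assign to each part countably many other parts, in such a way that deleting any family of parts closed under this assignment leaves only components with finite neighbourhoods. Finally, we use the closed families to well-order $V(G)$, and grow a normal tree by always heading for the first vertex of each remaining component.

\subsection{Relation to work by Pitz and by Lorenz and Pitz}

The proof in \cite{pitzproof} is an induction on $|G|$. It writes $G$ as a continuous chain of smaller subgraphs of finite adhesion, treating regular and singular cardinals separately. This relies on the normal partition trees of Brochet and Diestel \cite{brochet}, and on a closure argument of length $\omega_1$ that uses results of Diestel and Leader \cite{diestelleader} about $\omega_1$-graphs and Aronszajn trees. The induction hypothesis is then transferred to $G$ by means of dominated torsos and Jung's theorem on dispersed sets \cite{jung}; see Wojciechowski \cite{woj} for a correction to that step. Lorenz and Pitz \cite{lorenzpitz} found a shorter proof, of a stronger theorem, which avoids the torsos. It retains the cardinal induction, the partition trees, and the closure argument with its Aronszajn trees.

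None of this machinery is needed here. Its source is the fact that finite adhesion can be lost in the union of a chain. Our new ingredient, Lemma~\ref{lem_closure}, derives finite adhesion from a closure condition that concerns one part at a time, and such a condition survives \emph{all} unions. We can therefore exhaust $G$ in countable steps, whatever its size.

Several other ingredients have earlier sources. The idea of using the colouring number of a contraction of $G$ with countable branch sets, together with that of some bipartite minors, comes from \cite{pitzproof}. Parts that are adjacent to the whole neighbourhood of their component, as in Lemma~\ref{lem_partition}, occur in the construction of partition trees in \cite{lorenzpitz}. They are also related to the chordal partitions of finite graphs \cite{reedseymour,ssw}. The well-orders of Definition~\ref{def_sep} were introduced, for $W=V(G)$, by Bowler and Reich \cite{bowlerreich} under the name \emph{countable separation number}. They proved, in the more general setting of connectoids, that such well-orders characterise the existence of normal spanning trees. We give a direct proof of the implication we need, Lemma~\ref{lem_greedy}, using the greedy algorithm of Pitz \cite{pitzunified,pitzquickly}.

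\subsection{Organisation of this paper}

Section~\ref{sec_prelim} fixes notation and records a few elementary facts. The well-order is constructed in Section~\ref{sec_decomp} and turned into a normal spanning tree in Section~\ref{sec_trees}, which completes the proof of Theorem~\ref{thm_main}. Section~\ref{sec_forb} recovers the forbidden minor characterisation from \cite{pitzproof} and the main result of \cite{lorenzpitz}. Section~\ref{sec_problem} poses a problem about larger colouring numbers.

\section{Preliminaries}
\label{sec_prelim}

Our terminology is that of \cite{diestel}. Finite sets count as countable, and we identify components with their vertex sets. For $X \subset V(G)$, the \emph{neighbourhood} $N(X)$ consists of the vertices outside $X$ that have a neighbour in $X$. Two disjoint vertex sets are \emph{adjacent} if some edge joins them. We say that $X$ has \emph{finite adhesion} if every component of $G-X$ has finite neighbourhood.

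\subsection{Normal trees}

Let $T \subset G$ be a rooted tree with tree order $\leq_T$. A \emph{$T$-path} is a non-trivial path that meets $T$ exactly in its two ends and uses no edge of $T$. The tree $T$ is \emph{normal} if the ends of each $T$-path are comparable. For spanning trees this agrees with the earlier definition. Normal trees have the following two standard properties.
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} If $D$ is a component of $G-T$, then $N(D)$ is a chain in $T$.
\item\label{N2} If $X \subset V(G)$ is connected and meets $T$, then $X \cap V(T)$ has a least element under $\leq_T$.
\end{enumerate}
For \ref{N1}, join any two vertices of $N(D)$ by a $T$-path through $D$. For \ref{N2}, let $m$ be minimal in $X \cap V(T)$, and follow a path in $X$ starting at $m$. Successive vertices of $T$ on this path are comparable and none is strictly below $m$, so all of them lie in $\{t \colon m \leq_T t\}$.

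\subsection{Countable colouring number}

\begin{lemma}
\label{lem_col}
Let $H$ be a graph with countable colouring number.
\begin{enumerate}
\item Every clique in $H$ is countable.
\item If $A \subset V(H)$ is countable, then only countably many vertices of $H$ have infinitely many neighbours in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a well-order witnessing the colouring number. In it, every clique has order type at most $\omega$, giving (1). A vertex with infinitely many neighbours in $A$ must precede one of them. Each $a \in A$ is preceded by only finitely many of its neighbours, giving (2).
\end{proof}

\section{Decomposing graphs in countable steps}
\label{sec_decomp}

\subsection{Statement of the decomposition result}

\begin{defn}
\label{def_sep}
Given a well-order $\prec$ of a set $W \subset V(G)$ and a vertex $v \in W$, let $C_v$ be the component of $G - \{w \in W \colon w \prec v\}$ containing $v$. We call $\prec$ \emph{finitely separating} if $N(C_v)$ is finite for all $v \in W$.
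\end{defn}

Throughout this section, $G$ is a graph whose minors all have countable colouring number. We shall prove the following.

\begin{lemma}[Decomposition lemma]
\label{lem_decomp}
There is a finitely separating well-order of $V(G)$.
\end{lemma}

\subsection{A partition into countable parts}

\begin{lemma}
\label{lem_partition}
There is a partition $(V_i \colon i < \sigma)$ of $V(G)$ into non-empty countable connected sets, indexed by an ordinal $\sigma$, with the following property. If $D_i$ denotes the component of $G - \bigcup_{j<i} V_j$ containing $V_i$, then $N(D_i)$ is countable and
\begin{equation}
\label{eq_full}
N(D_i) \subset N(V_i). \tag{$*$}
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the parts $V_j$ with $j<i$ have been chosen and do not yet cover $V(G)$. Let $D_i$ be any component of $G - \bigcup_{j<i} V_j$.

The parts adjacent to $D_i$ are adjacent to each other. Indeed, let $V_j$ and $V_k$ be two of them, with $j<k$. The connected set $V_k \cup D_i$ avoids all parts before $V_k$, so it lies in $D_k$. Hence $V_j$ meets $N(D_k)$, and $N(D_k) \subset N(V_k)$ by \eqref{eq_full}.

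Thus these parts form a clique minor, and by Lemma~\ref{lem_col}(1) there are only countably many of them. It follows that $N(D_i)$ is countable. Fix a vertex $v_i \in D_i$. For each $x \in N(D_i)$, choose a path in $D_i$ from $v_i$ to a neighbour of $x$. Let $V_i$ consist of $v_i$ and the vertices of these paths.
\end{proof}

\subsection{A closure lemma}

Fix a partition as in Lemma~\ref{lem_partition}, and write $V(I) = \bigcup_{i \in I} V_i$ for $I \subset \sigma$. Let $\GT$ be the minor of $G$ with vertex set $\sigma$ in which $i$ and $j$ are adjacent whenever $V_i$ and $V_j$ are. Choose a second well-order $\dotless$ of $\sigma$, witnessing that $\GT$ has countable colouring number.

For $j<\sigma$, let $F(j)$ be the set of those neighbours $i$ of $j$ in $\GT$ that satisfy at least one of the following conditions:
\begin{enumerate}[label=(\alph*)]
\item\label{Fa} $i < j$;
\item\label{Fb} $i \dotless j$;
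\item\label{Fc} $N(V_i) \cap V_j$ is infinite.
\end{enumerate}
Call $I \subset \sigma$ \emph{closed} if $F(j) \subset I$ for every $j \in I$. Note that any union of closed sets is closed.

\begin{lemma}
\label{lem_closure}
Every $F(j)$ is countable, and $V(I)$ has finite adhesion for every closed set $I$.
\end{lemma}

\begin{proof}
Only countably many neighbours $i$ of $j$ satisfy \ref{Fa}, since for these $V_i$ meets the countable set $N(D_j)$. Only finitely many satisfy \ref{Fb}. For \ref{Fc}, contract every part except $V_j$, and apply Lemma~\ref{lem_col}(2) to this minor with $A = V_j$. So $F(j)$ is countable.

Now let $I$ be closed and let $C$ be a component of $G - V(I)$. Every part that meets $C$ is contained in $C$, and the same holds for each of the sets $D_i$. Let $i$ be least with $V_i \subset C$. Then $i \notin I$ and $C \subset D_i$.

We claim that $C = D_i$. If not, then $D_i$ meets $V(I)$, and we take the least $k \in I$ with $V_k \subset D_i$. Then $k > i$, so $D_k \subset D_i \setminus V_i$. As $D_i$ is connected, it contains a vertex of $N(D_k)$. This vertex lies in some part $V_j \subset D_i$ with $j<k$, and $V_j$ is adjacent to $V_k$ by \eqref{eq_full}. Now \ref{Fa} gives $j \in F(k) \subset I$, contrary to the choice of $k$.

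By the claim and \eqref{eq_full}, we have $N(C) \subset N(V_i) \cap V(I)$. Consider any $j \in I$ for which $V_j$ meets $N(V_i)$. Since $i \notin I$, we have $i \notin F(j)$, so both \ref{Fb} and \ref{Fc} fail. That is, $j \dotless i$ and $N(V_i) \cap V_j$ is finite. As $i$ has only finitely many neighbours $j \dotless i$ in $\GT$, the set $N(C)$ is covered by finitely many finite sets.
\end{proof}

\subsection{Proof of Lemma~\ref{lem_decomp}}

For $i < \sigma$, let $\cl(i) = \{i\} \cup F(i) \cup F(F(i)) \cup \cdots$ be the smallest closed set containing $i$. It is countable by Lemma~\ref{lem_closure}. Put
\[
X_i = \bigcup_{j<i} V(\cl(j)) \qquad \text{and} \qquad Y_i = V(\cl(i)) \setminus X_i .
\]
Since unions of closed sets are closed, every $X_i$ has finite adhesion by Lemma~\ref{lem_closure}. The sets $Y_i$ are countable and disjoint, and they cover $V(G)$. Well-order $V(G)$ by listing the $Y_i$ one after the other, each in order type at most $\omega$.

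The set of predecessors of a vertex $v \in Y_i$ then has the form $X_i \cup Z$ with $Z$ finite. So $C_v$ lies in a component $C$ of $G - X_i$, and $N(C_v) \subset N(C) \cup Z$ is finite. \qed

\section{From well-orders to normal spanning trees}
\label{sec_trees}

\subsection{Growing a normal tree}

\begin{lemma}
\label{lem_greedy}
Let $G$ be a connected graph. If $W \subset V(G)$ has a finitely separating well-order, then some normal tree in $G$ contains $W$.
\end{lemma}

\begin{proof}
We construct rayless normal trees $T_0 \subset T_1 \subset \cdots$ with a common root, starting from a single vertex. Given $T_n$, consider any component $D$ of $G - T_n$ that meets $W$. By \ref{N1}, $N(D)$ is a non-empty chain in $T_n$. As $T_n$ is rayless, this chain is finite and has a greatest element $t_D$. Choose a path $P_D$ from $t_D$ to the first vertex of $D \cap W$, with $P_D - t_D$ inside $D$. Let $T_{n+1}$ be the union of $T_n$ and all these paths.

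The tree $T_{n+1}$ is again rayless. It is also normal: a $T_{n+1}$-path with both ends in $T_n$ is a $T_n$-path, while one with an end in some $D$ has both ends in $N(D) \cup V(P_D)$, which is a chain in $T_{n+1}$. The union $T = \bigcup_{n \in \N} T_n$ is normal too, because each $T$-path is a $T_n$-path for large $n$.

Suppose that $T$ misses a vertex of $W$, and let $v$ be the first such vertex. The finite set $N(C_v)$ consists of predecessors of $v$, so it lies in some $T_n$. The component $D$ of $G - T_n$ containing $v$ avoids $N(C_v)$, and hence lies in $C_v$. But then $v$ is the first vertex of $D \cap W$, so $v \in T_{n+1}$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}}
\label{sec_mainproof}

If all minors of $G$ have countable colouring number, then Lemma~\ref{lem_decomp} and Lemma~\ref{lem_greedy} with $W = V(G)$ give a normal spanning tree.

Conversely, let $T$ be a normal spanning tree of $G$, and let $H$ be a minor of $G$ with branch sets $B_x$. By \ref{N2}, each $B_x \cap V(T)$ has a least element $m_x$. Well-order $V(H)$ so that the heights of the $m_x$ in $T$ are non-decreasing. If $y$ is a neighbour of $x$ that precedes $x$, then \ref{N2} applied to $B_x \cup B_y$ shows that $m_x$ and $m_y$ are comparable, and so $m_y <_T m_x$. Only finitely many vertices lie below $m_x$ in $T$, so there are only finitely many such $y$. \qed

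\section{Forbidden minors and rooted minors}
\label{sec_forb}

\subsection{The forbidden minor characterisation}

For an infinite cardinal $\lambda$, a \emph{$(\lambda,\lambda^+)$-graph} is a bipartite graph with sides of size $\lambda$ and $\lambda^+$ in which all vertices on the larger side have infinite degree. For a regular uncountable cardinal $\kappa$ and a stationary set $S \subset \kappa$ of ordinals of cofinality $\omega$, a \emph{$(\kappa,S)$-graph} is a graph on $\kappa$ in which the smaller neighbours of each $s \in S$ form a countable set with supremum $s$. Bowler, Carmesin, Komj\'ath and Reiher \cite{bckr} proved that the graphs of countable colouring number are exactly those with no subgraph of either type.

Every minor used in Section~\ref{sec_decomp} has only parts and single vertices as branch sets. So Lemma~\ref{lem_decomp} needs its hypothesis only for minors with countable branch sets, and we obtain the second main result of \cite{pitzproof}.

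\begin{theorem}[Pitz]
A connected graph fails to have a normal spanning tree precisely when one of its minors with countable branch sets is a $(\lambda,\lambda^+)$-graph or a $(\kappa,S)$-graph. \qed
\end{theorem}

\subsection{The local version}

For $U \subset V(G)$, a minor of $G$ is \emph{$U$-rooted} if all its branch sets meet $U$. Small changes to our proof give the main result of \cite{lorenzpitz}.

\begin{theorem}[Lorenz and Pitz]
Let $G$ be a connected graph and $U \subset V(G)$. Some normal tree in $G$ contains $U$ precisely when all $U$-rooted minors of $G$ have countable colouring number.
\end{theorem}

\begin{proof}
If a normal tree $T$ contains $U$, then all branch sets of a $U$-rooted minor meet $T$, and the argument in Section~\ref{sec_mainproof} applies unchanged.

For the converse, run the construction of Lemma~\ref{lem_partition}, always choosing $D_i$ to meet $U$ and taking $v_i \in U$. Stop as soon as $U$ is covered, and let $W$ be the union of the parts. The clique minors in that construction are $U$-rooted, and so is $\GT$.

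The only other minor used in Section~\ref{sec_decomp} served to show that, for fixed $j$, the set $B$ of all $i$ satisfying \ref{Fc} is countable. We replace it by a $U$-rooted minor as in \cite{lorenzpitz}. Suppose that $B$ is uncountable, and let $A$ be the set of vertices in $V_j$ that lie in $N(V_i)$ for uncountably many $i \in B$. After discarding countably many elements of $B$, we have $N(V_i) \cap V_j \subset A$ for all $i \in B$. Choose distinct $i_a \in B$ with $a \in N(V_{i_a})$, one for each $a \in A$. The countably many sets $V_{i_a} \cup \{a\}$ and the remaining $V_i$ with $i \in B$ are then the branch sets of a $U$-rooted minor that violates Lemma~\ref{lem_col}(2).

The rest of the proof of Lemma~\ref{lem_closure} shows that, for closed $I$, every component of $G - V(I)$ that meets $W$ has finite neighbourhood. This is all that the proof of Lemma~\ref{lem_decomp} needs to produce a finitely separating well-order of $W$. By Lemma~\ref{lem_greedy}, some normal tree contains $W$, and hence $U$.
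\end{proof}

\section{A further problem on the colouring number of minors}
\label{sec_problem}

Let $\mu$ be an infinite cardinal. A graph has \emph{colouring number at most $\mu$} if, in some well-order, each vertex comes after fewer than $\mu$ of its neighbours. Replace `countable' by `of size at most $\mu$', `finite' by `of size less than $\mu$', and order type $\omega$ by order type $\mu$. For regular $\mu$, Lemma~\ref{lem_col} and the arguments of Section~\ref{sec_decomp} then answer the following question affirmatively. Regularity is needed in the last sentence of the proof of Lemma~\ref{lem_closure}, and we do not know the answer for singular $\mu$.

\begin{prob}
Suppose that all minors of $G$ have colouring number at most $\mu$. Must $V(G)$ have a well-order with $|N(C_v)| < \mu$ for every vertex $v$?
\end{prob}

\end{document}
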